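# A short proof of the color-avoiding path theorem for tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox, Sudakov and Wigderson proved that every $q$-edge-colored tournament on $N$ vertices has a directed path on at least $c_qN^{1-O(1/\sqrt{\log q})}$ vertices that avoids one of the colors. We give a self-contained one-page proof of the stronger bound $N^{1-4/q}$. A few more lines give $N^{1-3/q}$. No exponent larger than $1-1/q$ is possible.

## 1. Introduction

All paths are directed, and the *length* of a path is its number of vertices. We write $[N]=\{1,\dots,N\}$, and logarithms are to base 2. For $1\le r<q$, let $g_{q,r}(N)$ be the largest $n$ such that every $q$-edge-colored tournament on $N$ vertices has a path of length $n$ using at most $r$ colors. The color-avoiding problem is the case $r=q-1$. It was introduced for $q=3$ by Loh [9].

**Previous results.** The theorem of Chvátal [1] and Gyárfás–Lehel [7] on monochromatic paths, together with a lexicographic construction, gives
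$$\sqrt N\le g_{q,q-1}(N)\le (1+o(1))N^{1-1/q}.$$
For *transitive* tournaments, Gowers and Long [5] improved the lower bound to $N^{1/2+\delta}$ for $q\ge3$, with an absolute constant $\delta>0$. Pohoata observed that a Fourier-analytic inequality of Sawin and Tao [11] gives $N^{1-2/q}$ in the transitive case; see [4, Section 1.2].

For arbitrary tournaments and large $q$, the best previous bound we know of is the following.

**Theorem (Fox, Sudakov and Wigderson [4, Theorem 1.1]).** *There are an absolute constant $C$ and constants $c_q>0$ such that*
$$g_{q,q-1}(N)\ge c_qN^{1-C/\sqrt{\log q}}.$$

The only proof we know of is the original one. It first reduces to nearly transitive tournaments, using a removal lemma for cyclic triangles [3] and a degree-cleaning step. It then runs an induction on a truncated product of path lengths. The inductive step sorts the colors into several types and uses two different constructions to glue paths together.

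**What is new.** We give a direct proof of a stronger statement.

**Theorem 1.** *Let $q\ge2$ and $N\ge1$. Every $q$-edge-colored tournament on $N$ vertices has a path of length at least $N^{1-4/q}$ that avoids one of the $q$ colors.*

Since $q\ge\sqrt{\log q}$, this implies the theorem of Fox, Sudakov and Wigderson with $c_q=1$ and $C=4$. It also shows that the loss in the exponent has order exactly $1/q$.

The proof, in Section 2, relies on no outside result. It needs no removal lemma, induction or classification of colors. We order the vertices so that each reaches every later one in at most two forward steps. We then select vertices by a random rule which guarantees that they lie on one path. Averaging over the colors leaves a telescoping product.

Section 3 is not needed for Theorem 1. It improves the constant 4 to 3, treats all $r$, and recovers the Sawin–Tao inequality without Fourier analysis.

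**Sources of the ideas.** Lemma 2 is a standard property of median orders; see Havet and Thomassé [8] for this method. The selection rule in Lemma 3 adapts the binary-search test for sortedness of Ergün, Kannan, Kumar, Rubinfeld and Viswanathan [2]. We run it on a random search tree, described by random heights as in Seidel and Aragon [12], and analyze it using the classical independence of records [10]. Products of a similar form occur in the hook walk of Greene, Nijenhuis and Wilf [6]. Multiplying over all colors is also used in [4]. Everything we need is proved below.

## 2. Proof of Theorem 1

In a digraph on $[N]$, call an edge $a\to b$ *forward* if $a<b$, and *backward* otherwise.

**Lemma 2.** *The vertices of any $N$-vertex tournament can be numbered $1,\dots,N$ so that, whenever $a<b$, either $a\to b$, or $a\to c\to b$ for some $c$ with $a<c<b$.*

*Proof.* Choose a numbering with as many forward edges as possible. For all $a<b$,
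$$|\{c\in(a,b]:a\to c\}|\ge\frac{b-a}{2}
\qquad\text{and}\qquad
|\{c\in[a,b):c\to b\}|\ge\frac{b-a}{2}.\tag{1}$$
Otherwise, moving $a$ to just after $b$, or $b$ to just before $a$, respectively, would increase the number of forward edges. If $b\to a$, then both sets in (1) lie among the $b-a-1$ vertices strictly between $a$ and $b$, so they intersect. ∎

Put $w(d)=d/(d+1)$. For each $a\in[N]$, telescoping on each side of $a$ gives
$$\prod_{b\in[N]\setminus\{a\}}w(|a-b|)=\frac1a\cdot\frac1{N-a+1}\ge N^{-2}.\tag{2}$$

**Lemma 3.** *Let $D$ be a digraph on $[N]$ with only forward edges. Call $a$ and $b$ **linked** if $a=b$ or $D$ has a path from the smaller to the larger. Then $D$ has a path of length at least $\sum_{a=1}^Np(a)$, where*
$$p(a)=\prod_{b\text{ not linked to }a}w(|a-b|).$$

*Proof.* Give the vertices independent heights $U_1,\dots,U_N$, uniform in $[0,1]$. They are distinct with probability one. Say that $a$ *sees* $b$ if $b$ is the tallest vertex in the closed interval with ends $a$ and $b$. Call $a$ *good* if it is linked to every vertex it sees.

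The good vertices all lie on one path. Indeed, let $a<b$ be good, and let $c$ be the tallest vertex in $[a,b]$. Both $a$ and $b$ see $c$, so $D$ has paths, possibly trivial, from $a$ to $c$ and from $c$ to $b$. Joining consecutive good vertices in this way gives a walk through all of them. This walk is a path because all its edges are forward.

By linearity of expectation, it now suffices to show that each $a$ is good with probability at least $p(a)$. Let $R$ be the event that $a$ is linked to every vertex $b>a$ that it sees. Define $L$ in the same way for $b<a$. Thus $a$ is good exactly when $L\cap R$ occurs.

Reveal the relative order of $U_a,U_{a+1},\dots,U_N$ one vertex at a time. For $b>a$, the relative order of $U_a,\dots,U_{b-1}$ determines which of these vertices $a$ sees. Whatever that order is, $U_b$ is equally likely to be inserted in each of the $b-a+1$ possible places. So $a$ fails to see $b$ with conditional probability $w(b-a)$. Hence
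$$\mathbb P(R)=\prod_{b>a,\ b\text{ not linked to }a}w(b-a).$$
The symmetric formula holds for $L$, so $\mathbb P(L)\mathbb P(R)=p(a)$.

Finally, condition on $U_a=t$. The events $L$ and $R$ now depend on disjoint sets of heights, so they are independent. Call their conditional probabilities $\lambda(t)$ and $\rho(t)$. Raising $U_a$ can only shrink the set of vertices that $a$ sees, so $\lambda$ and $\rho$ are nondecreasing. Integrating $(\lambda(s)-\lambda(t))(\rho(s)-\rho(t))\ge0$ over $[0,1]^2$ gives
$$\mathbb P(L\cap R)=\int_0^1\lambda\rho\ \ge\ \int_0^1\lambda\int_0^1\rho=\mathbb P(L)\mathbb P(R)=p(a).\qquad∎$$

*Proof of Theorem 1.* Number the vertices as in Lemma 2. For each color $i\in[q]$, let $D_i$ be the digraph of forward edges whose color is not $i$. Let $\ell_i$ be the length of its longest path, and let $p_i(a)$ be the product in Lemma 3 for $D_i$.

Any two distinct vertices are joined by a forward path with at most two edges. They are therefore linked in all but at most two of $D_1,\dots,D_q$. Since $w\le1$, the AM–GM inequality and (2) give, for every vertex $a$,
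$$\frac1q\sum_{i=1}^qp_i(a)\ \ge\ \Big(\prod_{i=1}^qp_i(a)\Big)^{1/q}\ \ge\ \Big(\prod_{b\ne a}w(|a-b|)\Big)^{2/q}\ \ge\ N^{-4/q}.$$
Summing over $a$ and applying Lemma 3, we obtain $\frac1q\sum_i\ell_i\ge N^{1-4/q}$. So some $\ell_i$ is at least $N^{1-4/q}$. ∎

## 3. A refinement

The proof above charges two colors to every pair of vertices. A pair joined by a forward edge costs only one, and by (1) at least half of the edges are forward. Using this improves the constant. We state the result for an arbitrary random set of forbidden edges.

**Theorem 4.** *Let $T$ be a tournament on $N$ vertices. Let $F$ be a random set of edges with $\mathbb P(e\in F)\le\varepsilon$ for every edge $e$; no independence is assumed. Let $\ell$ be the length of a longest path of $T$ with no edge in $F$. Then $\mathbb E\,\ell\ge N^{1-3\varepsilon}$. If $T$ is transitive, then $\mathbb E\,\ell\ge N^{1-2\varepsilon}$.*

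*Proof.* Take a numbering with as many forward edges as possible, and let $D$ consist of the forward edges outside $F$. Let $B(a)$ be the set of vertices joined to $a$ by a backward edge of $T$.

For $b\ne a$, let $\pi_{ab}$ be the probability that $a$ and $b$ are not linked in $D$. Then $\pi_{ab}\le\varepsilon$ if $b\notin B(a)$, and $\pi_{ab}\le2\varepsilon$ if $b\in B(a)$, by the proof of Lemma 2. Lemma 3, the convexity of the exponential function, and (2) give
$$\mathbb E\,\ell\ \ge\ \sum_a\mathbb E\,p(a)\ \ge\ \sum_a\prod_{b\ne a}w(|a-b|)^{\pi_{ab}}\ \ge\ N^{-2\varepsilon}\sum_a\Big(\prod_{b\in B(a)}w(|a-b|)\Big)^{\varepsilon}.$$
If $T$ is transitive, every $B(a)$ is empty and we are done. In general, it suffices to show that the last product is at least $1/N$.

Let $b_1<\dots<b_k$ be the elements of $B(a)$ larger than $a$. The first inequality in (1) gives $b_j-a\ge2j$. In particular, $2k+1\le N$. Since $w$ is increasing,
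$$\prod_{j=1}^kw(b_j-a)\ \ge\ \prod_{j=1}^k\sqrt{w(2j-1)\,w(2j)}=(2k+1)^{-1/2}\ \ge\ N^{-1/2}.$$
The second inequality in (1) gives the same bound for the elements of $B(a)$ smaller than $a$. Multiplying the two bounds completes the proof. ∎

**Corollary 5.** *For all $1\le r<q$ and $N\ge1$,*
$$N^{1-3(q-r)/q}\ \le\ g_{q,r}(N)\ \le\ \lceil N^{1/q}\rceil^{\,r}.$$
*In particular, $g_{q,q-1}(N)\ge N^{1-3/q}$.*

*Proof.* For the lower bound, choose a set of $q-r$ colors uniformly at random. Apply Theorem 4 with $F$ the set of edges of those colors and $\varepsilon=(q-r)/q$.

The upper bound is the known lexicographic construction [4, 9]. Let $m=\lceil N^{1/q}\rceil$ and take $N$ distinct words in $[m]^q$. Direct each edge toward the lexicographically larger word, and color it by the first coordinate in which its ends differ. If a path uses only colors from a set $S$, then any two of its vertices first differ in a coordinate from $S$. So the path has at most $m^{|S|}$ vertices. ∎

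The lower bound is a quantitative form of [4, Proposition 5.2]. The transitive case of Theorem 4 also gives an elementary proof of the following known inequality, stated as in [4, Proposition 1.6].

**Corollary 6 (Sawin–Tao [11]).** *Let $\frac12<\gamma<1$. Let $X_1,\dots,X_N$ be random variables with values in $[n]$ such that $\mathbb P(X_b>X_a)\ge\gamma$ for all $a<b$. Then $N\le n^{1/(2\gamma-1)}$.*

*Proof.* In the tournament on $[N]$ with all edges forward, let $F$ be the set of edges $a\to b$ with $X_b\le X_a$. The values $X_a$ strictly increase along any path avoiding $F$, so $\ell\le n$. Theorem 4 with $\varepsilon=1-\gamma$ gives $n\ge N^{2\gamma-1}$. ∎

The bound $N^{1-3/q}$ improves on $\sqrt N$ for $q\ge7$. Our argument gives nothing new for Loh's original case $q=3$, and it does not determine the best constant in place of 3, which lies between 1 and 3.

## References

1. V. Chvátal, Monochromatic paths in edge-colored graphs, *J. Combin. Theory Ser. B* 13 (1972), 69–70.
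2. F. Ergün, S. Kannan, S. R. Kumar, R. Rubinfeld and M. Viswanathan, Spot-checkers, *J. Comput. System Sci.* 60 (2000), 717–751.
3. J. Fox and B. Sudakov, Unavoidable patterns, *J. Combin. Theory Ser. A* 115 (2008), 1561–1569.
4. J. Fox, B. Sudakov and Y. Wigderson, Color-avoiding directed paths in tournaments, arXiv:2512.10438 (2025).
5. W. T. Gowers and J. Long, The length of an $s$-increasing sequence of $r$-tuples, *Combin. Probab. Comput.* 30 (2021), 686–721.
6. C. Greene, A. Nijenhuis and H. S. Wilf, Another probabilistic method in the theory of Young tableaux, *J. Combin. Theory Ser. A* 37 (1984), 127–135.
7. A. Gyárfás and J. Lehel, A Ramsey-type problem in directed and bipartite graphs, *Period. Math. Hungar.* 3 (1973), 299–304.
8. F. Havet and S. Thomassé, Median orders of tournaments: a tool for the second neighborhood problem and Sumner's conjecture, *J. Graph Theory* 35 (2000), 244–256.
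9. P.-S. Loh, Directed paths: from Ramsey to Ruzsa and Szemerédi, arXiv:1505.07312 (2015).
10. A. Rényi, Théorie des éléments saillants d'une suite d'observations, *Ann. Fac. Sci. Univ. Clermont-Ferrand* 8 (1962), 7–13.
11. W. Sawin and T. Tao, MathOverflow post 206224, as cited in [4].
12. R. Seidel and C. R. Aragon, Randomized search trees, *Algorithmica* 16 (1996), 464–497.
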